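\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{bbm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Psisel}{\Psi_{\mathrm{sel}}}
\newcommand{\pre}[1]{{\overleftarrow{#1}}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

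\begin{document}

\title[The selection-recombination equation via the product rule]
{The selection-recombination equation via the product rule:\\[2mm]
A Markov chain along the sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alberti and Baake solved the deterministic selection-recombination equation, for single crossovers and any number of neutral sites linked to one selected site, by means of a recursion. We give a short and elementary proof of their theorem. We write the solution as the output of a hidden Markov chain that runs along the sequence, away from the selected site. Selection acts on the initial law of this chain, and each crossover acts on a single transition matrix. The differential equation thus becomes an instance of the product rule, and the recursion results from expanding one matrix. The same representation reduces the duality theorems of Alberti and Baake to one identity per site, and it yields the solution in closed form.
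\end{abstract}

\maketitle

\section{Introduction}

The \emph{selection-recombination equation} governs the type distribution of an infinite population in which some sequences reproduce faster than others and offspring sequences are assembled from two parents. It goes back to Kimura \cite{Kimura}. Without selection, the equation is well understood in spite of its nonlinearity; see \cite{BB03} for single crossovers and \cite{BB16} for the general case. With selection, the basic example is \emph{hitchhiking} \cite{MSH}, where one selected site drags neutral sites along. Stephan, Song, and Langley \cite{SSL} treated two neutral sites approximately. Alberti and Baake \cite{AB} then obtained an exact solution for any number of them. Their main theorem is a recursion that switches on the recombination rates one by one, and they complement it by dualities with several ancestral processes.

Several proofs of the recursion are available. The analytic one in \cite{AB} introduces a noncommutative algebra of formal sums of measures, and uses its cancellation and commutation rules to move the new recombination term past each of the earlier ones. The genealogical one in \cite{AB} rests on the ancestral selection-recombination graph. Alberti, Herrmann, and Baake \cite{AHB} gave a probabilistic and an algebraic proof, both of which start from an Euler discretisation. Alberti \cite{A} extended the duality and the recursion to more general evolutionary forces with the help of a labelled partitioning process.

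The purpose of this note is to prove the theorem from the product rule. We attach to each site a complete sequence, its \emph{founder}, from which the site copies its letter, and we let the founders form a Markov chain along the sites. The law of this chain is a product of $n$ factors, one for each site. The equation has $n$ terms, one for selection and $n-1$ for the crossovers, and \emph{each term changes exactly one factor}. We therefore need no algebra of measures, no comparison of two crossovers with each other, no discretisation, and no ancestral process. The proof consists of Lemma~\ref{lem:chain}, Proposition~\ref{prop:chain}, and the paragraph that follows it, and it uses no result from the papers above.

Markov chains along the chromosome are a familiar modelling device, both for haplotypes \cite{GG} and for local ancestry \cite{Gravel}. In particular, our transition matrices have the `keep the template or draw a new one' form of the copying model of Li and Stephens \cite{LS}. Moreover, the closed formula in \cite[Sec.~8]{AB} already has one factor per site, and Proposition~\ref{prop:chain} may be read as a transfer-matrix version of it. In \cite{AB}, that formula is a consequence of the duality theory. Our contribution is the observation that, in matrix form, it can be checked directly and then gives both the recursion and the dualities.

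\smallskip

We proceed as follows. Section~\ref{sec:sre} fixes the model, and Section~\ref{sec:recursion} contains the recursion and its complete proof. The remaining sections draw further consequences, namely the dualities in Section~\ref{sec:duality} and the closed form and long-term behaviour in Section~\ref{sec:explicit}.

\section{The selection-recombination equation}
\label{sec:sre}

We follow the notation of \cite{AB}. Let $S=\{1,\ldots,n\}$ be the set of \emph{sites}, $X=\{0,1\}^S$ the \emph{type space}, and $\cP(X)$ the set of probability vectors on $X$. The marginal of $\nu$ with respect to $A\subseteq S$ is written $\nu^A$. We fix the \emph{selected site} $i_*\in S$ and put $S^*\defeq S\setminus\{i_*\}$. A type $x$ is \emph{fit} if $x_{i_*}=0$. The fit part of $\nu$ and its mass are
\[
 (F\nu)(x)\defeq(1-x_{i_*})\,\nu(x)\qquad\text{and}\qquad f(\nu)\defeq\sum_{x\in X}(F\nu)(x).
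\]

\begin{definition}
Write $i\preccurlyeq j$ if $i$ lies between $i_*$ and $j$, endpoints included, and $i\prec j$ if also $i\neq j$. The \emph{tail} and the \emph{head} at $i$ are $D_i\defeq\{j\in S: i\preccurlyeq j\}$ and $C_i\defeq S\setminus D_i$; in particular, $D_{i_*}=S$. For $i\in S^*$, the \emph{predecessor} $\pre{i}$ is the neighbour of $i$ in the direction of $i_*$.
\end{definition}

Given a selection intensity $s>0$ and recombination rates $\varrho_i\geq0$ for $i\in S^*$, the \emph{selection-recombination equation} (SRE) reads
\begin{equation}\label{eq:sre}
 \dot\omega_t=\Psisel(\omega_t)+\sum_{i\in S^*}\varrho_i\,(R_i\omega_t-\omega_t),\qquad \omega_0\in\cP(X),
\end{equation}
where
\[
 \Psisel(\nu)\defeq s\big(F\nu-f(\nu)\nu\big)\qquad\text{and}\qquad R_i\nu\defeq\nu^{C_i}\otimes\nu^{D_i}.
\]
The right-hand side is polynomial, so a solution is determined by its initial value. If all $\varrho_i$ vanish, differentiation shows that the flow of \eqref{eq:sre} is
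\begin{equation}\label{eq:phi}
 \varphi_t(\nu)=\frac{\ee^{st}F\nu+(\nu-F\nu)}{\ee^{st}f(\nu)+1-f(\nu)}.
\end{equation}

\section{The recursive solution}
\label{sec:recursion}

Enumerate the sites as $i_0=i_*,i_1,\ldots,i_{n-1}$ in any way such that $i_k\prec i_\ell$ implies $k<\ell$. For $0\leq k\leq n-1$, let $\omega^{(k)}$ solve the SRE \emph{truncated at $k$}, which is \eqref{eq:sre} with $\varrho_{i_\ell}$ replaced by $0$ for all $\ell>k$. The initial value is always $\omega_0$. Thus $\omega^{(0)}_t=\varphi_t(\omega_0)$ and $\omega^{(n-1)}=\omega$. The main theorem of \cite{AB} is the following.

\begin{theorem}[{\cite[Thm.~4.4]{AB}}]\label{thm:recursion}
Let $1\leq k\leq n-1$ and $i=i_k$. Then, for all $\omega_0\in\cP(X)$ and $t\geq0$,
\[
 \omega^{(k)}_t=\ee^{-\varrho_it}\,\omega^{(k-1)}_t+\big(\omega^{(k-1)}_t\big)^{C_i}\otimes\int_0^t\varrho_i\,\ee^{-\varrho_i\tau}\big(\omega^{(k-1)}_\tau\big)^{D_i}\dd\tau .
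\]
\end{theorem}

For the proof, we regard measures on $X$ as row vectors. Let $I$ be the identity matrix on $X$ and $\one$ the column vector of ones, so that $\one q$ is the matrix with all rows equal to $q$.

\begin{definition}\label{def:chain}
Let $p\in\cP(X)$, and let $P=(P_i)_{i\in S^*}$ be a family of Markov matrices on $X$. Draw $Y^{i_*}\in X$ from $p$ and then, moving away from $i_*$, draw $Y^i\in X$ from the row $P_i(Y^{\pre{i}},\cdot\,)$. We call $Y^i$ the \emph{founder} of site $i$. Its law $p_i$ is given by $p_{i_*}=p$ and $p_i=p_{\pre{i}}P_i$. The \emph{output} of the chain is the sequence whose $i$th letter is the $i$th letter of $Y^i$. It has the law
\begin{equation}\label{eq:Gamma}
 \Gamma(p,P)(x)\defeq\sum_{\substack{(y^i)_{i\in S}\,\in\, X^S\\ y^i_i=x_i\text{ for all }i}} p(y^{i_*})\prod_{i\in S^*}P_i\big(y^{\pre{i}},y^i\big).
\end{equation}
Similarly, $\Gamma_i(q,P)$ is the law of the output on the tail $D_i$ if the chain is started at site $i$, with $Y^i$ drawn from $q$. In particular, $\Gamma_{i_*}=\Gamma$.
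\end{definition}

Eq.~\eqref{eq:Gamma} makes sense for arbitrary real vectors and matrices, and it is \emph{linear in $p$ and in each $P_i$ separately}. We write $P[i\to Q]$ for the family $P$ with $P_i$ replaced by $Q$. Since an identity matrix passes the founder on unchanged, we have
\begin{equation}\label{eq:identity}
 \Gamma_i(q,P)=q^{D_i}\quad\text{if } P_j=I\text{ for all } j\succ i .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\mu=\Gamma(p,P)$ be as in Definition~\textnormal{\ref{def:chain}}, and let $i\in S^*$ and $q\in\cP(X)$. Then
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $F\mu=\Gamma(Fp,P)$ and $f(\mu)=f(p)$;
\item $\mu^{D_i}=\Gamma_i(p_i,P)$ and $\Gamma\big(p,P[i\to\one q]\big)=\mu^{C_i}\otimes\Gamma_i(q,P)$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:onefactor}
 \Psisel(\mu)=\Gamma\big(\Psisel(p),P\big)\qquad\text{and}\qquad R_i\mu=\Gamma\big(p,P[i\to\one p_i]\big).
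\end{equation}
\end{lemma}

\begin{proof}
Part (i) holds because the output and $Y^{i_*}$ have the same letter at $i_*$. For (ii), note that the founders of the tail are generated from $Y^i$, which has law $p_i$. Replacing $P_i$ by $\one q$ does not affect the founders of the head, and it makes $Y^i$ a draw from $q$ that is independent of them.
\end{proof}

By \eqref{eq:onefactor}, we can solve the SRE one factor at a time.

\begin{prop}\label{prop:chain}
Put $p(t)=p_{i_*}(t)\defeq\varphi_t(\omega_0)$ and define, moving away from $i_*$,
\begin{equation}\label{eq:P}
 P_i(t)\defeq\ee^{-\varrho_it}I+\int_0^t\varrho_i\,\ee^{-\varrho_i\tau}\,\one p_{\pre{i}}(\tau)\dd\tau,\qquad p_i(t)\defeq p_{\pre{i}}(t)P_i(t).
\end{equation}
Then the solution of \eqref{eq:sre} is $\omega_t=\Gamma\big(p(t),P(t)\big)$.
\end{prop}

\begin{proof}
Each $P_i(t)$ is a mixture of Markov matrices and hence Markov. Since $(\one p_{\pre{i}}-I)\one=0$, we get
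\begin{equation}\label{eq:Pdot}
 \dot P_i=\varrho_i\,\ee^{-\varrho_it}\,(\one p_{\pre{i}}-I)=\varrho_i\,(\one p_{\pre{i}}-I)P_i=\varrho_i\,(\one p_i-P_i).
\end{equation}
Let $\mu_t\defeq\Gamma(p(t),P(t))$. Then $\mu_0=\omega_0$ by \eqref{eq:identity}. The product rule, together with $\dot p=\Psisel(p)$, \eqref{eq:Pdot} and \eqref{eq:onefactor}, gives
\[
 \dot\mu=\Gamma(\dot p,P)+\sum_{i\in S^*}\Gamma\big(p,P[i\to\dot P_i]\big)=\Psisel(\mu)+\sum_{i\in S^*}\varrho_i\,(R_i\mu-\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:recursion}}]
Apply Proposition~\ref{prop:chain} to $\omega^{(k-1)}$. Here all rates in $D_i$ vanish, so $P_j=I$ for all $j\in D_i$, and $(\omega^{(k-1)}_\tau)^{D_i}=p_{\pre{i}}(\tau)^{D_i}$. Now switch on $\varrho_i$ to obtain $\omega^{(k)}$. The matrices in the head and the law $p_{\pre{i}}$ do not depend on $\varrho_i$, and the matrices at sites $j\succ i$ remain equal to $I$. So the only change is that the matrix at $i$ turns from $I$ into the mixture \eqref{eq:P}. By linearity in this matrix, Lemma~\ref{lem:chain}(ii) and \eqref{eq:identity},
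\[
 \omega^{(k)}_t=\ee^{-\varrho_it}\,\omega^{(k-1)}_t+\int_0^t\varrho_i\,\ee^{-\varrho_i\tau}\,\big(\omega^{(k-1)}_t\big)^{C_i}\otimes p_{\pre{i}}(\tau)^{D_i}\dd\tau,
\]
which is the claim.
\end{proof}

\begin{remark}
It matters that founders are complete sequences. The letters of a sample from $\omega_0$ need not form a Markov chain, but by \eqref{eq:identity}, every $\omega_0$ is the output law of a chain whose founders all coincide. This is why no assumption on $\omega_0$ is needed. \hfill$\diamondsuit$
\end{remark}

\begin{remark}
Selection has entered only through the first identity in \eqref{eq:onefactor}, and only for matrices of the form \eqref{eq:P}. By Lemma~\ref{lem:chain}(i), this identity persists if $s$ is a Lipschitz function of $f(\nu)$. It also holds for a mutation term at $i_*$. Indeed, under \eqref{eq:P} every founder is either a copy of its predecessor or a fresh draw, so changing the letter of $Y^{i_*}$ at $i_*$ changes the output at $i_*$ and nowhere else. With $\varphi$ the corresponding flow without recombination, the proof therefore also covers these extensions, which were noted in \cite{AB}. \hfill$\diamondsuit$
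\end{remark}

\section{Duality}
\label{sec:duality}

The dual processes of \cite{AB} have independent components, one for each site. As $\Gamma$ is linear in each argument, it will be enough to treat one component at a time. Throughout, we set $\varrho_{i_*}\defeq0$ and $r_i\defeq\sum_{j\preccurlyeq i}\varrho_j$.

\subsection{The initiation process}

\begin{definition}
Let $\Theta=(\Theta_i)_{i\in S}$ consist of independent Markov processes on $[0,\infty)\cup\{\Delta\}$, where $\Theta_i$ has the generator
\[
 \cL_iu(\Delta)=\varrho_i\big(u(0)-u(\Delta)\big),\qquad \cL_iu(a)=u'(a)+r_i\big(u(0)-u(a)\big)\quad(a\geq0).
\]
We only admit states $\theta$ with $\theta_{i_*}\neq\Delta$. Such a state partitions $S$ into the blocks
\[
 A_i\defeq D_i\setminus\bigcup_{j\succ i,\ \theta_j\neq\Delta}D_j\qquad(\theta_i\neq\Delta),
\]
and we define
\[
 \cG(\theta,\nu)\defeq\bigotimes_{i:\,\theta_i\neq\Delta}\varphi_{\theta_i}(\nu)^{A_i}.
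\]
\end{definition}

In \cite{AB}, the same function is written as an ordered product of the measures $\varphi_{\theta_i}(\nu)^{D_i}$, in which each factor overwrites its tail.

\begin{theorem}[{\cite[Thm.~7.13]{AB}}]\label{thm:duality}
For all states $\theta$, all $\omega_0\in\cP(X)$ and all $t\geq0$,
\[
 \cG(\theta,\omega_t)=\EE\big[\cG(\Theta_t,\omega_0)\mid\Theta_0=\theta\big].
\]
\end{theorem}

\begin{proof}
Let $\Pi_i(t)$ be the product of the matrices $P_j(t)$ with $i_*\prec j\preccurlyeq i$, in increasing order, so that $p_i=p\,\Pi_i$. For $i\in S^*$, put
\[
 Q_i(\Delta,t)\defeq P_i(t),\qquad Q_i(a,t)\defeq\one\varphi_{a+t}(\omega_0)\,\Pi_i(t)\quad(a\geq0).
\]
Proposition~\ref{prop:chain}, Lemma~\ref{lem:chain}(i) and \eqref{eq:phi} give $\varphi_a(\omega_t)=\Gamma(\varphi_{a+t}(\omega_0),P(t))$. In this chain, the founder of $i$ has law $\varphi_{a+t}(\omega_0)\Pi_i(t)$. It follows that
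\begin{equation}\label{eq:G}
 \cG(\theta,\omega_t)=\Gamma\Big(\varphi_{\theta_{i_*}+t}(\omega_0),\big(Q_i(\theta_i,t)\big)_{i\in S^*}\Big).
\end{equation}
Indeed, the chain on the right draws a fresh founder at the start of each block $A_i$, so the blocks are independent, and on $A_i$ it has the same law as the chain for $\varphi_{\theta_i}(\omega_t)$.

Next, we check that $\partial_tQ_i=\cL_iQ_i$. Since $Q_i(0,t)=\one p_i(t)$, this is \eqref{eq:Pdot} at the state $\Delta$. For the other states, note that replacing the factor $P_j$ of $\Pi_i$ by $\one p_j$ turns the product into $\one p_i$. So \eqref{eq:Pdot} and the product rule give $\dot\Pi_i=r_i(\one p_i-\Pi_i)$, whence
\[
 \partial_tQ_i(a,t)=\partial_aQ_i(a,t)+r_i\big(Q_i(0,t)-Q_i(a,t)\big).
\]
The function $Q_i$ is bounded and has bounded continuous partial derivatives. By Dynkin's formula, $\EE[Q_i(\Theta_{i,\tau},t-\tau)]$ is therefore constant in $\tau\in[0,t]$, and so
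\begin{equation}\label{eq:onesite}
 Q_i(\theta_i,t)=\EE\big[Q_i(\Theta_{i,t},0)\mid\Theta_{i,0}=\theta_i\big].
\end{equation}
Insert this into \eqref{eq:G} and recall that $\Theta_{i_*,t}=\theta_{i_*}+t$. By independence and multilinearity, the expectations can be taken out of $\Gamma$. What remains under the expectation is $\cG(\Theta_t,\omega_0)$, by \eqref{eq:G} at time $0$.
\end{proof}

\subsection{The Yule process with initiation and resetting}

Let $M=(M_i)_{i\in S}$ consist of independent Markov chains on $\NN_0$. The chain $M_i$ jumps from $0$ to $1$ at rate $\varrho_i$. From $k\geq1$, it jumps to $k+1$ at rate $sk$ and to $1$ at rate $r_i$. Let $b(\nu)$ and $d(\nu)$ be $\nu$ conditioned on the fit and on the unfit types, respectively, or $\nu$ itself if the condition has probability $0$. With $z=1-f(\nu)$, put
\[
 h(k,\nu)\defeq z^kd(\nu)+(1-z^k)\,b(\nu),\qquad \cH(m,\nu)\defeq\bigotimes_{i:\,m_i>0}h(m_i,\nu)^{A_i},
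\]
where $m_{i_*}>0$ and the blocks $A_i$ are formed as above, with $0$ in the role of $\Delta$. The blocks $A_i$, with the weights $M_i$, constitute the weighted partitioning process of \cite{AB}. The next statement thus covers both remaining dualities.

\begin{prop}[{\cite[Cor.~7.15]{AB}}]
For all $m\in\NN_0^S$ with $m_{i_*}>0$, all $\omega_0\in\cP(X)$ and all $t\geq0$, one has
$\cH(m,\omega_t)=\EE\big[\cH(M_t,\omega_0)\mid M_0=m\big]$.
\end{prop}

\begin{proof}
We have $h(1,\nu)=\nu$, and $h(k,\Gamma(p,P))=\Gamma(h(k,p),P)$ by Lemma~\ref{lem:chain}(i). Along the flow \eqref{eq:phi}, $b$ and $d$ are constant and $\dot z=-sz(1-z)$. Hence
\[
 \partial_t\,h\big(k,p(t)\big)=sk\,\big(h(k+1,p(t))-h(k,p(t))\big),
\]
which is bounded uniformly in $k$ because $kz^k(1-z)\leq1$. The proof of Theorem~\ref{thm:duality} now applies with the states $0,1$ in place of $\Delta,0$ and with $h(k,p(t))$ in place of $\varphi_{a+t}(\omega_0)$. The first argument of $\Gamma$ is treated like the others, since Dynkin's formula also gives $h(k,p(t))=\EE[h(M_{i_*,t},\omega_0)\mid M_{i_*,0}=k]$.
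\end{proof}

\section{The closed form and the long-term behaviour}
\label{sec:explicit}

Finally, the nested integrals in \eqref{eq:P} reduce to single ones.

\begin{coro}
The solution of the \textnormal{SRE} is $\omega_t=\Gamma(\varphi_t(\omega_0),P(t))$, where
\begin{align*}
 P_i(t)&=\ee^{-\varrho_it}I+\one\big(p_i(t)-\ee^{-\varrho_it}p_{\pre{i}}(t)\big) &&(i\in S^*),\\
 p_i(t)&=\ee^{-r_it}\varphi_t(\omega_0)+\int_0^tr_i\,\ee^{-r_i\tau}\varphi_\tau(\omega_0)\dd\tau &&(i\in S).
\end{align*}
If $\varrho_i>0$ for all $i\in S^*$, then
\[
 \lim_{t\to\infty}\omega_t=\Big(\lim_{t\to\infty}\varphi_t(\omega_0)\Big)^{\{i_*\}}\otimes\bigotimes_{i\in S^*}\int_0^\infty r_i\,\ee^{-r_i\tau}\varphi_\tau(\omega_0)^{\{i\}}\dd\tau .
\]
\end{coro}

\begin{proof}
The formula for $P_i$ is obtained by multiplying \eqref{eq:P} from the left by $p_{\pre{i}}(t)$, which identifies the integral. The formula for $p_i$ is trivial for $i=i_*$. For $i\in S^*$, it is \eqref{eq:onesite} with $\theta_i=0$, because the time $\Theta_{i,t}$ since the last reset is then distributed as the minimum of $t$ and an exponential variable with rate $r_i$. If all rates are positive, every $P_i(t)$ converges to $\one\lim_{t\to\infty}p_i(t)$, so the founders become independent.
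\end{proof}

\end{document}
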